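# Capacity of the Arbitrarily Varying Channel with Delayed Input Information at the Jammer

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the arbitrarily varying channel of Blackwell, Breiman and Thomasian, a jammer selects each state after seeing the earlier inputs and outputs. Its capacity has been known since 1960 when the encoder and the decoder share an unlimited secret key. We give single-letter formulas for the capacity with no key, and with a key of any given rate, for all finite channels. They cover deterministic encoders under average error, and stochastic encoders under average or maximal error. For longer delays we give computable upper and lower bounds that converge to each other whenever the unit-delay capacity is positive. A binary example shows that the three keyless capacities can be positive, distinct, and all smaller than the random-code capacity.

## I. INTRODUCTION

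A jammer that listens to a transmission needs time to react. It cannot base its action on the symbol now being sent, but it can use the earlier symbols to predict that symbol. A long secret key makes such prediction useless. Without a key, the redundancy that protects a codeword also makes it predictable. We ask how much rate is lost for this reason.

We begin with earlier work. Blackwell, Breiman and Thomasian [2] introduced the arbitrarily varying channel (AVC), allowing the state to depend on past inputs and outputs. They showed that with unlimited shared randomness its capacity is

$$C_{\rm ran}=\max_{P(x)}\min_{Q(s)}I(X;Y).$$

Most later work on codes without shared randomness assumes an *oblivious* jammer, which observes nothing. For that jammer, Ahlswede [4] proved that three capacities coincide: deterministic encoding under average error, and stochastic encoding under average and under maximal error. Their common value is either zero or $C_{\rm ran}$, and Csiszár and Narayan [5] determined which. For deterministic encoding under maximal error, Kiefer and Wolfowitz [3] found when the capacity is positive. Finding its value includes Shannon's zero-error problem [6].

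Jammers that observe the input have been studied mainly under a cost constraint. Langberg [7] and Sarwate and Gastpar [8] treated a jammer that sees the entire codeword, using a short key. A jammer that sees the current input as well as the past was studied for binary channels in [9], [10], for state-deterministic channels in [11], and for authentication in [12].

The closest results are due to Dey, Jaggi, Langberg and Sarwate. In [13] they showed, for additive channels, that a delay proportional to the block length permits the random-code rate without a key. It is noted in [10] that a polylogarithmic delay suffices. In [14] they showed that one symbol of delay suffices against binary erasures if the encoder is stochastic. The area is surveyed in [15]. To our knowledge, the keyless capacity of a general AVC with a fixed positive delay has not been determined, even in the original model of [2].

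In this work we determine it for that model. The method comes from Basher, Shirazi and Permuter [1], who studied a multiple-access channel whose transmitters learn a Markov state with delay. In their converse, the past known to both transmitters is an auxiliary variable that makes the two inputs conditionally independent. In their code, the delayed information controls a multiplexer. We apply both steps with the encoder and the jammer as the two transmitters.

The difference is that the common past is now produced by the encoder. Whatever it fails to reveal about the next input must come from the message, from the key, or from private noise. This adds an entropy constraint in which the rate itself is a resource. Constraints of this form appear in repeated games with limited randomness [16], [17]. We also use soft covering with doubly exponential concentration [18], backward decoding [19], and hashing to resolve a list [7].

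Section II defines the model and Section III states the results. Sections IV and V prove the converse and the achievability for unit delay. Section VI treats longer delays, Section VII gives examples, and Section VIII is a summary.

## II. CHANNEL MODEL AND NOTATION

### A. Channel Model

The input, state and output alphabets $\mathcal X,\mathcal S,\mathcal Y$ are finite. Given $(X_i,S_i)$, the output $Y_i$ is drawn from $W(y|x,s)$ independently of the past. A jammer with delay $d\ge1$ knows the code and selects

$$S_i=\sigma_i(\Omega,X^{i-d},Y^{i-d}),$$

where $\Omega$ is its private randomness. The model of [2] is $d=1$. As in [2], there are no cost constraints.

For distributions $a$ on $\mathcal X$ and $q$ on $\mathcal S$, let

$$W(a,q)=\sum_{x,s}a(x)q(s)W(\cdot|x,s),\qquad \mathcal T(a)=\{W(a,q):q\text{ a distribution on }\mathcal S\}.$$

We identify a letter with its point mass. The channel is *separable by letters* if $\mathcal T(x)\cap\mathcal T(x')=\emptyset$ for some letters $x,x'$. It is *separable by distributions* if $\mathcal T(a)\cap\mathcal T(b)=\emptyset$ for some distributions $a,b$. These conditions go back to [3] and [4].

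Logarithms are binary, $h$ is the binary entropy function, and $\hat I$ denotes the mutual information of a joint type.

### B. Code Description

A code of length $n$ and key rate $R_0\ge0$ consists of:

1. A message $M$, uniform on a set $\mathcal M$, and an independent key $K$, uniform on a set of size at most $2^{nR_0}$. The jammer does not see $K$.
2. An encoder $P(x^n|m,k)$. It is *deterministic* if $X^n$ is a function of $(M,K)$. An unrestricted encoder is called *stochastic*.
3. A decoder $\psi(y^n,k)\in\mathcal M$.

Let $e(m,\sigma)$ be the probability of error for message $m$ under jammer $\sigma$. The average and maximal errors are

$$\sup_\sigma\frac1{|\mathcal M|}\sum_m e(m,\sigma)\qquad\text{and}\qquad\max_m\sup_\sigma e(m,\sigma).$$

Under maximal error, the jammer in effect knows the message.

A rate $R$ is achievable if there are codes with $\frac1n\log|\mathcal M|\to R$ and error tending to zero. The capacity is the supremum of the achievable rates.

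One case is excluded throughout: a deterministic encoder with maximal error and $R_0=0$. There the jammer knows the whole codeword in advance, and the problem contains the zero-error problem [6].

## III. MAIN RESULTS

For a distribution $P(u,v,x)$ on finite sets, define

$$J(P)=\min_{Q(s|u)}I(U,V;Y),\tag{1}$$

where the joint distribution is

$$P(u,v,x)\,Q(s|u)\,W(y|x,s).\tag{2}$$

The variable $U$ represents what the jammer knows. Let

$$F_{\rm sto}(r)=\max_{P:\ I(V;X|U)\le r}J(P),\qquad F_{\rm det}(r)=\max_{P:\ V=X,\ H(X|U)\le r}J(P).\tag{3}$$

We write $F$ for whichever function matches the type of encoder. Appendix A shows that $F$ is nondecreasing and concave, that $0\le F\le C_{\rm ran}$, and that it suffices to take

$$|\mathcal U|\le2|\mathcal Y|,\qquad|\mathcal V|\le|\mathcal S|(|\mathcal X|+1).$$

**Theorem 1** *(Deterministic encoder, average error, $d=1$).* If $R_0=0$ and the channel is not separable by letters, the capacity is zero. Otherwise it is

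$$\max_{P(u,x)}\ \min_{Q(s|u)}I(U,X;Y),$$

where the maximum is over the distributions satisfying

$$H(X|U)\le R_0+\min_{Q(s|u)}I(U,X;Y).$$

**Theorem 2** *(Stochastic encoder, average error, $d=1$).* If $R_0=0$ and the channel is not separable by distributions, the capacity is zero. Otherwise it is

$$\max\{J(P):\ I(V;X|U)\le R_0+J(P)\}.$$

Both formulas can be written as

$$\max\{R:\ R\le F(R+R_0)\}.\tag{4}$$

When the jammer knows the message, the term $R$ disappears from the argument of $F$.

**Theorem 3** *(Maximal error, $d=1$).* If $R_0>0$, the capacity is $F(R_0)$ for either type of encoder. If $R_0=0$ and the encoder is stochastic, it is

$$F_{\rm sto}(0)=\max_{P(u,x)}\min_{Q(s|u)}I(U;Y)$$

when the channel is separable by distributions, and zero otherwise.

The upper bounds are proved in Section IV, the achievability in Section V, and the zero-capacity statements in Appendix B.

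Now fix the type of encoder, the error criterion and $R_0$, and let $C_d$ be the capacity with delay $d$. Let $W^{(L)}$ be the finite AVC with inputs $\mathcal X^L$ and outputs $\mathcal Y^L$ whose states are the deterministic delay-$d$ strategies for $L$ channel uses. Let $Lc_L$ be its unit-delay capacity at key rate $LR_0$, which is given by Theorems 1–3.

**Theorem 4** *(Arbitrary delay $d\ge1$).*

1. For a deterministic encoder with average error and $R_0=0$, we have $C_d>0$ if and only if the channel is separable by letters.
2. If $C_1>0$, then $F(R_0)>0$, and for every $L$,
$$c_L\le C_d\le c_L\left(1+\frac{(d-1)\log|\mathcal Y|}{L\,F(R_0)}\right).$$
3. Suppose that $C_1>0$ and that $C_{\rm ran}$ is attained by an input distribution whose probabilities are multiples of $1/D$. Under average error, $C_d=C_{\rm ran}$ whenever $d\,(C_{\rm ran}+R_0)\ge\log D$.
4. For a deterministic encoder with average error, every achievable rate satisfies $R\le F_{\rm det}(d(R+R_0))$.

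## IV. CONVERSE

In this section $d=1$. We show that an achievable rate $R>0$ satisfies $R\le F(R+R_0)$ under average error and $R\le F(R_0)$ under maximal error.

*Proof.* Take a code of rate $R_n=\frac1n\log|\mathcal M|$. Set $V=(M,K)$ and

$$U_i=\begin{cases}X^{i-1}&\text{under average error},\\ (M,X^{i-1})&\text{under maximal error}.\end{cases}$$

Let $T$ be independent and uniform on $\{1,\dots,n\}$. Put $U=(T,U_T)$, $X=X_T$, $S=S_T$ and $Y=Y_T$.

The distribution $P$ of $(U,V,X)$ depends only on the code. Let $Q$ attain the minimum in (1) for this $P$. The jammer draws $S_i$ from $Q(\cdot|i,U_i)$, with fresh randomness at each time. Then $(U,V,X,S,Y)$ has distribution (2), and

$$\begin{aligned}
nR_n-o(n)&\stackrel{(a)}\le I(M;Y^n|K)\\
&\le H(Y^n)-H(Y^n|V)\\
&\stackrel{(b)}\le\sum_{i=1}^n\big[H(Y_i)-H(Y_i|V,U_i,Y^{i-1})\big]\\
&\stackrel{(c)}=\sum_{i=1}^nI(U_i,V;Y_i)\\
&\stackrel{(d)}\le nI(U,V;Y)=nJ(P).
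\end{aligned}\tag{5}$$

The steps are justified as follows.

(a) This is Fano's inequality.

(b) Extra conditioning cannot increase entropy.

(c) The past outputs are generated from $U_i$ and independent randomness. Hence $(X_i,S_i,Y_i)$ is independent of $Y^{i-1}$ given $(V,U_i)$.

(d) The sum equals $nI(U,V;Y|T)$, and $T$ is part of $U$.

By the chain rule,

$$nI(V;X|U)=\begin{cases}I(M,K;X^n)\le n(R_n+R_0)&\text{under average error},\\ I(K;X^n|M)\le nR_0&\text{under maximal error}.\end{cases}\tag{6}$$

If the encoder is deterministic, $X$ is a function of $(U,V)$. Then $I(V;X|U)=H(X|U)$, and $I(U,V;Y)=I(U,X;Y)$ for every $Q$. So $V$ can be replaced by $X$.

From (5) and (6), $R_n-o(1)$ is at most $F(R_n+R_0)$ under average error and at most $F(R_0)$ under maximal error. Since $F$ is concave, it is continuous on $(0,\infty)$. Letting $n\to\infty$ completes the proof. ∎

## V. PROOF OF THE ACHIEVABILITY OF THEOREMS 1–3

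The code has $B$ blocks of length $N$, followed by a short tail. In each block, the index of the previous block controls a multiplexer. The jammer is allowed to know that index. A fresh index makes the input look independent from letter to letter, given the multiplexer setting. The decoder obtains a list of bounded size, and the tail resolves the list.

*Proof.* Assume that $R_0>0$ or that the relevant separability condition holds. Let $C^*$ be the claimed capacity. We may assume $C^*>0$, and we fix $0<R<C^*$.

*Choice of the distribution:* First, $F(R_0)>0$. If $R_0>0$, this holds because $F$ is nonnegative, nondecreasing, concave and not identically zero. If $R_0=0$, let $U$ choose uniformly between the two separated inputs. Then $I(U;Y)>0$ for every $Q$, and the minimum is positive by compactness.

Under average error, the function $R\mapsto F(R+R_0)$ is concave, positive at $0$, and at least $C^*$ at $C^*$. Hence $F(R+R_0)>R$. Under maximal error, $F(R_0)>R$.

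By continuity we can choose $P$ and $\delta>0$ with $J(P)>R+2\delta$, together with a key rate $\rho$, such that

$$I(V;X|U)<r,\qquad r=\begin{cases}R+\rho&\text{under average error},\\ \rho&\text{under maximal error}.\end{cases}\tag{7}$$

Here $0<\rho<R_0$ if $R_0>0$, and $\rho=0$ otherwise. For a deterministic encoder, $V=X$.

The one exception to (7) is maximal error with $R_0=0$. There $I(V;X|U)=0$, so we can take $V$ constant without changing $J(P)$.

*Codebook:* An index is a pair $w=(m,k)$, with $\lfloor2^{NR}\rfloor$ values of $m$ and $\lfloor2^{N\rho}\rfloor$ values of $k$. Fix integers $N_u$ with sum $N$ and $N_u/N\to P(u)$.

For each index $w'$, draw a sequence $u^N(w')$ uniformly among those containing each letter $u$ exactly $N_u$ times. For each pair $(w',w)$ and each $u$, draw a word of length $N_u$ i.i.d. from $P(v|u)$. Multiplex these words into $v^N(w',w)$ by taking the next letter of word $u$ whenever $u_i(w')=u$. All draws are independent.

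*Encoder:* Let $w_b=(m_b,k_b)$, $b=1,\dots,B$, be independent pieces of the message and the key, and fix $w_0$. In block $b$, the inputs are drawn independently from

$$P\big(x\,\big|\,u_i(w_{b-1}),\,v_i(w_{b-1},w_b)\big).$$

When $V=X$, this step is deterministic.

Represent $(m_1,\dots,m_B)$ by a polynomial of degree less than $\lceil BR\rceil$ over the field with $2^N$ elements. Let $\xi$ be uniform on this field. The tail carries $m_B$, $\xi$, and the value of the polynomial at $\xi$, using the code of Lemma 7 below.

If $R_0>0$, then $\xi$ is a further part of the key. If $R_0=0$, it is private randomness for a stochastic encoder, and a further part of the message for a deterministic one.

*Decoding:* Define

$$\mathcal L(y^N,k',w)=\big\{m':\ \hat I\big(u^N(w'),v^N(w',w);y^N\big)\ge R+\delta,\ \text{where }w'=(m',k')\big\}.$$

The decoder first reads the tail and so learns $m_B$. For $b=B,\dots,2$ and each candidate for $m_b$, it lists the candidates for $m_{b-1}$ in $\mathcal L(y^N_b,k_{b-1},w_b)$, where $y_b^N$ is the output of block $b$. It outputs a complete candidate whose polynomial has the announced value at $\xi$.

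*Analysis of the probability of error:* We use a standard bound from the method of types. If the distribution of $Z^N$ is invariant under permutations, then for every fixed $y^N$,

$$\Pr\{\hat I(Z^N;y^N)\ge t\}\le(N+1)^{c_0}2^{-Nt},\tag{8}$$

where $c_0$ depends only on the alphabets.

For fixed $(y^N,k',w)$, the pairs $(u^N(w'),v^N(w',w))$ for different $m'$ are independent, and each has a permutation-invariant distribution. Therefore

$$\Pr\{|\mathcal L(y^N,k',w)|\ge\ell\}\le\big((N+1)^{c_0}2^{-N\delta}\big)^\ell.$$

Take a constant $\ell>(\log|\mathcal Y|+R+2\rho)/\delta$. By the union bound, with probability tending to one over the codebook, every list has fewer than $\ell$ members. The decoder then has at most $\ell^B$ complete candidates.

To show that the transmitted message is a candidate, we first consider truly independent inputs.

**Lemma 5.** Let $u^N$ have the composition $(N_u)$, and let $(V_i,X_i)$ be independent with distributions $P(v,x|u_i)$. For every $\eta>0$,

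$$\Pr\{\hat I(u^N,V^N;Y^N)<J(P)-\eta\}\to0$$

uniformly over all unit-delay jammers.

*Proof.* The state $S_i$ is determined by the past and $\Omega$, and $(V_i,X_i)$ is independent of these. So for each $(u,s,v,y)$, the variables

$$\mathbf 1\{u_i=u,S_i=s\}\Big(\mathbf 1\{V_i=v,Y_i=y\}-\sum_xP(v,x|u)W(y|x,s)\Big)$$

are martingale differences bounded by one. Their average has variance at most $1/N$.

Let $\hat Q(s|u)$ be the conditional type of the states. With probability tending to one, the joint type of $(u^N,V^N,Y^N)$ is within $o(1)$ of the corresponding marginal of (2) with $Q=\hat Q$. Under that marginal the mutual information is at least $J(P)$. Uniform continuity of mutual information gives the claim. ∎

Call $w_b$ the *fresh index* under average error, and $k_b$ the fresh index under maximal error. In the latter case the message is fixed. The fresh index $f$ is independent of all earlier blocks, and is uniform on a set of size $G=2^{N(r-o(1))}$.

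**Lemma 6.** With probability tending to one over the codebook, the following holds. For every jammer, every history before block $b$, and every fixed message in the maximal-error case, the conditional probability of

$$\hat I\big(u^N(w_{b-1}),v^N(w_{b-1},w_b);Y_b^N\big)<R+\delta\tag{9}$$

is $o(1)$, uniformly.

*Proof.* If $V$ is constant, this is Lemma 5. Otherwise (7) holds.

Fix $w_{b-1}$, and under maximal error also fix $m_b$. Condition on $\mathbf u=u^N(w_{b-1})$. The words $\mathbf v_f$ belonging to the $G$ fresh indices are i.i.d. with distribution $\prod_iP(v_i|u_i)$. Below, $P$ also denotes product distributions.

Choose $I(V;X|U)<r'<r$, set $\beta=2^{Nr'}$, and define

$$\mathcal A=\{(\mathbf v,\mathbf x):P(\mathbf x|\mathbf u,\mathbf v)\le\beta P(\mathbf x|\mathbf u)\},\qquad\mathcal E=\{(\mathbf v,\mathbf y):\hat I(\mathbf u,\mathbf v;\mathbf y)<R+\delta\}.$$

Chebyshev's inequality gives $P(\mathcal A^c|\mathbf u)=o(1)$. By Hoeffding's inequality, except with probability $\exp(-2G/N^2)$,

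$$\frac1G\sum_fP(\mathcal A^c|\mathbf u,\mathbf v_f)\le P(\mathcal A^c|\mathbf u)+\frac1N.\tag{10}$$

For each $\mathbf y$ and each $\mathbf x$ with $P(\mathbf x|\mathbf u)>0$, let

$$Z_f(\mathbf x,\mathbf y)=\frac{P(\mathbf x|\mathbf u,\mathbf v_f)}{P(\mathbf x|\mathbf u)}\,\mathbf 1\{(\mathbf v_f,\mathbf x)\in\mathcal A,\ (\mathbf v_f,\mathbf y)\in\mathcal E\}.$$

These variables are i.i.d. in $f$ and lie in $[0,\beta]$. Their mean is at most

$$\mu(\mathbf x,\mathbf y)=\sum_{\mathbf v}P(\mathbf v|\mathbf u,\mathbf x)\mathbf 1\{(\mathbf v,\mathbf y)\in\mathcal E\}\le1.$$

By the Chernoff bound, except with probability $\exp(-G/(3\beta N^2))$,

$$\frac1G\sum_fZ_f(\mathbf x,\mathbf y)\le\mu(\mathbf x,\mathbf y)+\frac1N.\tag{11}$$

Both failure probabilities are doubly exponentially small. Hence, with probability tending to one, (10) and (11) hold for all $(w_{b-1},m_b,\mathbf x,\mathbf y)$ at once. Neither inequality involves the jammer.

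Now fix such a codebook, a jammer and a history. Together with the channel they define a kernel $\Gamma(\mathbf y|\mathbf x)$ for block $b$, which does not depend on $f$. By (10) and (11), the probability of (9) is at most

$$P(\mathcal A^c|\mathbf u)+\frac2N+\sum_{\mathbf x,\mathbf y}P(\mathbf x|\mathbf u)\,\Gamma(\mathbf y|\mathbf x)\,\mu(\mathbf x,\mathbf y).$$

The last sum is the probability of $\mathcal E$ when the same jammer faces the independent inputs of Lemma 5. It is therefore $o(1)$. ∎

**Lemma 7.** There is a constant $c$ such that $j$ bits can be sent in at most $cj$ channel uses, with maximal error tending to zero as $j\to\infty$. The encoder is of the permitted type. It uses at most $cj$ key bits if $R_0>0$, and none if $R_0=0$.

*Proof.* Suppose $R_0=0$, and let $\mathcal T(a)\cap\mathcal T(b)=\emptyset$. For a deterministic encoder, $a$ and $b$ are letters. The two sets are compact and convex. So there are $\varphi:\mathcal Y\to[-1,1]$ and $\gamma>0$ such that the mean of $\varphi$ is at least $\gamma$ on $\mathcal T(a)$ and at most $-\gamma$ on $\mathcal T(b)$.

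Send a bit as $t$ independent letters drawn from $a$ or from $b$, and decide by the sign of $\sum_i\varphi(Y_i)$. By the Azuma–Hoeffding inequality, the error probability given any past is at most $e^{-t\gamma^2/2}$. Choose the constant $t$ so that this is at most $1/10$. By the same inequality, the fraction of wrong bits is below $1/8$ with probability tending to one. A Gilbert–Varshamov code of positive rate and relative distance $1/4$ corrects them.

Suppose $R_0>0$. Since $C_{\rm ran}\ge F(R_0)>0$, there is an input distribution with probabilities in $2^{-e}\mathbb Z$, for some integer $e$, such that $3\gamma:=\min_QI(X;Y)>0$.

Identify $\lfloor2^{\gamma t}\rfloor$ messages with elements $z$ of the field with $2^{et}$ elements. Let the key be a uniform pair $(\kappa_1,\kappa_2)$ of field elements. Cut $\kappa_1z+\kappa_2$ into $t$ strings of $e$ bits, and map each string to a letter so as to produce the chosen distribution.

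Each codeword is i.i.d., and the codewords are pairwise independent. Decode to the unique codeword with $\hat I\ge2\gamma$. The transmitted codeword passes this test by Lemma 5. Any other codeword is independent of the output, so by (8) the probability that one of them passes is at most $(t+1)^{c_0}2^{-\gamma t}$. ∎

Fix a codebook that satisfies the list bound and Lemma 6. An error requires one of the following events.

1. The tail is decoded incorrectly. Its probability tends to zero by Lemma 7.
2. Event (9) occurs in some block. Its probability tends to zero by Lemma 6.
3. A wrong candidate, obtained starting from the true $m_B$, agrees with the true polynomial at $\xi$. These candidates are determined before the tail and are independent of $\xi$. The probability is at most $\ell^B\lceil BR\rceil2^{-N}$.

The tail needs at most $c'N$ channel uses and, if $R_0>0$, at most $c'N$ key bits including $\xi$. The constant $c'$ does not depend on $B$. For a given $n$, take $N=\lfloor n/(B+c')\rfloor$ and pad the code. For large $B$ the key rate is at most $R_0$, and the limiting message rate is at least $RB/(B+c')$. Letting $B\to\infty$ and then $R\to C^*$ completes the proof. ∎

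## VI. PROOF OF THEOREM 4

*Part 1.* If the channel is separable by letters, then $C_d\ge C_1\ge F_{\rm det}(0)>0$. The other direction is proved in Appendix B.

*Part 2.* The inequality $F(R_0)>0$ was shown in Section V. Let $F_L(r)$ be $1/L$ times the function (3) of the channel $W^{(L)}$, evaluated at $Lr$.

We first check that $F_L\ge F$. Take $L$ independent copies of $(U,V,X)$. Under any strategy chosen from $U^L$, the state $S_i$ is independent of $(V_i,X_i)$ given $U_i$. Thus

$$I(U^L,V^L;Y^L)\ge\sum_iI(U_i,V_i;Y_i)\ge LJ(P).$$

Separability also passes from $W$ to $W^{(L)}$, by looking at the first letter. So $c_L=\max\{R:R\le F_L(R+R_0)\}$ under average error, and $c_L=F_L(R_0)$ under maximal error.

Given $\Omega$ and the earlier blocks, a delay-$d$ jammer follows a deterministic delay-$d$ strategy within each block of length $L$. It is therefore a unit-delay jammer for $W^{(L)}$, and $C_d\ge c_L$.

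For the upper bound, divide time into $k=\lfloor n/(L+d-1)\rfloor$ frames. Each frame has $d-1$ guard positions followed by a block of length $L$. Let $U_j$ consist of all inputs before frame $j$, together with $M$ under maximal error. The jammer knows $U_j$ when block $j$ starts. It draws a state of $W^{(L)}$ from the minimizing $Q(\cdot|j,U_j)$, and uses a fixed state outside the blocks.

The outputs outside the blocks carry at most $k(d-1)\log|\mathcal Y|+O(1)$ bits. The chain (5) applies to the block outputs. Let $\mathbf X_j$ be the input of block $j$. As in (6), $\sum_jI(V;\mathbf X_j|U_j)\le nr_n$, where $r_n=R_n+R_0$ under average error and $r_n=R_0$ under maximal error. With $\epsilon_L=(d-1)\log|\mathcal Y|/L$, we obtain

$$nR_n-o(n)\le kL\,F_L\Big(\frac{nr_n}{kL}\Big)+n\epsilon_L\le nF_L(r_n)+n\epsilon_L.$$

The last step uses concavity, $F_L(0)\ge0$ and $kL\le n$.

Put $g=F(R_0)$. Under maximal error we get $C_d\le c_L+\epsilon_L$, and $c_L\ge g$ gives the stated bound.

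Under average error, let $R$ be achievable and put $\lambda=g/(g+\epsilon_L)$. By concavity,

$$F_L(\lambda R+R_0)\ge\lambda(R-\epsilon_L)+(1-\lambda)g=\lambda R.$$

Hence $c_L\ge\lambda R$, which is the stated bound.

*Part 3.* Take $L=d$, so that the states of $W^{(d)}$ are fixed sequences $s^d$. Let $\phi:\mathbb Z_D\to\mathcal X$ map the uniform distribution to the optimal input distribution. Let $U_1,\dots,U_d,Z$ be independent and uniform on $\mathbb Z_D$. Set $U=U^d$, $X_i=\phi(U_i+Z)$ and $V=X^d$.

The $X_i$ are i.i.d. Each one is independent of $U$, and hence of $S_i$. Therefore

$$I(U,X^d;Y^d)\ge\sum_iI(X_i;Y_i)\ge dC_{\rm ran},\qquad H(X^d|U)\le\log D.$$

It follows that

$$F_d\big((\log D)/d\big)\ge C_{\rm ran}.\tag{12}$$

Under the hypothesis of Part 3 this gives $c_d\ge C_{\rm ran}$. The bound $C_d\le C_{\rm ran}$ holds already for i.i.d. states [2].

*Part 4.* Repeat Section IV with $U_i=X^{i-d}$. Since $V$ determines $X^n$, the outputs are independent given $V$, and (5) remains valid. For each residue $j$ modulo $d$,

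$$\sum_{i\equiv j}H(X_i|X^{i-d})\le\sum_{i\equiv j}H(X^i|X^{i-d})\le H(X^n).$$

Summing over $j$ gives $H(X|U)\le d(R_n+R_0)$, which replaces (6). ∎

## VII. EXAMPLES

In both examples $R_0=0$.

### A. Binary Overwriting Channel

Let all alphabets be binary. The output equals $X$ with probability $1-\varepsilon$ and equals $S$ with probability $\varepsilon$, where $0<\varepsilon\le1/3$. Put

$$A=1-h(\varepsilon),\qquad\Delta=h(\varepsilon)-h(\varepsilon/2).$$

A uniform state produces a binary symmetric channel with crossover probability $\varepsilon/2$. A uniform input that is independent of the state is received incorrectly with probability $\varepsilon/2$. By Fano's inequality, $C_{\rm ran}=1-h(\varepsilon/2)=A+\Delta$.

Appendix C shows that

$$F_{\rm det}(r)=A+\Delta\min\{r,1\}.\tag{13}$$

For delay $d$, we have $F_d(0)\ge A$, and (12) gives $F_d(1/d)\ge A+\Delta$. By concavity, $F_d(r)\ge F_{\rm det}(dr)$. This matches Part 4 of Theorem 4. The deterministic average-error capacity is therefore, for every delay,

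$$C_d=\begin{cases}\dfrac{1-h(\varepsilon)}{1-d\,[h(\varepsilon)-h(\varepsilon/2)]},&d\,[1-h(\varepsilon/2)]<1,\\[2mm] 1-h(\varepsilon/2),&\text{otherwise}.\end{cases}$$

For $\varepsilon=1/4$ the values are as follows.

| Delay $d$ | 1 | 2 | 3 or more |
|---|---|---|---|
| Capacity (bits per use) | 0.258 | 0.406 | 0.456 |

For $d=1$, the three capacities that coincide for an oblivious jammer satisfy

$$0<C^{\rm sto}_{\max}=A\ <\ C^{\rm det}_{\rm av}=\frac A{1-\Delta}\ <\ C^{\rm sto}_{\rm av}\ <\ C_{\rm ran}.\tag{14}$$

Thus the dichotomy of [4] fails once the jammer sees the past. Three parts of (14) remain to be checked.

1. *$C^{\rm sto}_{\max}=A$.* If the jammer sends the less likely input value given $U=u$, then $\Pr\{Y=1|U=u\}\in[\varepsilon,1-\varepsilon]$. So $F_{\rm sto}(0)\le A$, and (13) gives equality.

2. *$C^{\rm det}_{\rm av}<C^{\rm sto}_{\rm av}$.* Let $U$ be constant and $V$ uniform, and let $X$ differ from $V$ with probability $\eta$. Then $I(V;X)=1-h(\eta)$ and $J(P)\ge1-h(\varepsilon/2+\eta)$. For small $\eta$ this exceeds $C_{\rm ran}-\Delta h(\eta)$. So the concave function $F_{\rm sto}\ge F_{\rm det}$ lies strictly above the line (13) at one point of $(0,1)$, and hence on all of $(0,1)$. The claim follows from (4).

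3. *$C^{\rm sto}_{\rm av}<C_{\rm ran}$.* Under a uniform state, $I(U,V;Y)\ge C_{\rm ran}$ forces $X$ to be a function of $(U,V)$. So $F_{\rm sto}(r)=C_{\rm ran}$ implies $F_{\rm det}(r)=C_{\rm ran}$, and hence $r\ge1$. Since $C_{\rm ran}<1$, the rate $C_{\rm ran}$ violates the condition in (4).

### B. Frequency Hopping

The input is a bit together with one of $k\ge2$ frequencies, and the state is a frequency. The output is the bit if the two frequencies differ, and an erasure otherwise.

A stochastic encoder that hops uniformly sees an erasure channel. It attains $C_{\rm ran}=1-1/k$, even under maximal error.

Every $\mathcal T(x)$ contains the point mass at the erasure. By Theorem 4, the deterministic average-error capacity is zero for every finite delay. Together with (14), this shows that $C^{\rm det}_{\rm av}$ and $C^{\rm sto}_{\max}$ can occur in either order.

## VIII. SUMMARY

We determined the capacity of the AVC whose jammer sees the past inputs and outputs, as a function of the key rate. The converse uses the common past as an auxiliary variable. The code multiplexes on the previous block and uses fresh message and key bits to keep the input unpredictable. Longer delays reduce to the unit-delay formula with an explicit approximation error.

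The results do not cover cost constraints, or keyless deterministic codes under maximal error. For keyless stochastic codes with $d\ge2$, they also leave open the channels that are not separable by distributions.

## APPENDIX A: CARDINALITY BOUNDS AND PROPERTIES OF $F$

We use the following fact.

**Lemma 8.** Let $\Pi$ be a polytope, and let $\mathcal C$ be a convex set of distributions on $k$ points. Let $f(\pi,c)\ge0$ be finite, affine in $\pi$ and convex in $c$. For every $\pi\in\Pi$ there is a mixture $\pi'$ of at most $k$ vertices of $\Pi$ with $\inf_cf(\pi',c)\ge\inf_cf(\pi,c)$.

*Proof.* Let $J=\inf_cf(\pi,c)$. The convex sets $\{c:f(e,c)<J\}$, indexed by the vertices $e$, have empty intersection. By Helly's theorem, at most $k$ of them already have empty intersection. For these vertices, the set

$$\{z:\ \text{for some }c,\ z_e>f(e,c)-J\text{ for all }e\}$$

is open, convex and closed upward, and it misses the origin. A separating hyperplane gives weights $\lambda_e\ge0$ with sum one such that $\sum_e\lambda_ef(e,c)\ge J$ for all $c$. ∎

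*Bound on $|\mathcal U|$.* Let $\nu$ range over the strictly positive distributions on $\mathcal Y$. Then

$$J(P)=\inf_\nu\sum_uP(u)\min_q\sum_vP(v|u)\,D\big(W(P_{X|u,v},q)\,\|\,\nu\big).$$

Divergence is jointly convex, so each minimum is convex in $\nu$. Keep $P(v,x|u)$ fixed, and apply Lemma 8 to the weights $P(u)$ satisfying $\sum_uP(u)I(V;X|U=u)\le r$. Each vertex of this polytope has at most two nonzero entries. Hence $2|\mathcal Y|$ values of $U$ suffice. This step preserves the condition $V=X$.

*Bound on $|\mathcal V|$.* Fix $u$ and the distributions $P(x|u,v)$. Let $\Pi$ consist of the weights $P(v|u)$ that preserve $P(x|u)$ and $H(X|V,U=u)$. Its vertices have at most $|\mathcal X|+1$ nonzero entries.

Let $f(\pi,q)$ be the minimum of $I(U,V;Y)$ over the $Q$ with $Q(\cdot|u)=q$. This is convex in $q$, because mutual information is convex in the channel. It is affine in $\pi$, because only the term $P(u)H(Y|V,U=u)$ depends on $\pi$, and that term does not involve the other rows of $Q$.

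By Lemma 8, $|\mathcal S|(|\mathcal X|+1)$ values of $V$ suffice for this $u$. Treat each $u$ in turn and relabel. The maxima in (3) are then attained, by compactness and continuity.

*Properties of $F$.* Monotonicity is immediate. For concavity, mix two distributions using a variable $T$ that is included in $U$. The quantity $I(V;X|U)$ is averaged, and $I(U,V;Y)\ge I(U,V;Y|T)$ for every $Q$. Finally, if $Q$ does not depend on $u$, then $I(U,V;Y)\le I(X;Y)$. This gives $F\le C_{\rm ran}$.

## APPENDIX B: CHANNELS OF ZERO CAPACITY

Here $R_0=0$ and $|\mathcal M|\ge2$.

### A. Stochastic Encoder, $d=1$

Suppose the channel is not separable by distributions. Split $\mathcal M$ into two parts, each of probability at least $1/3$. Let $P_0$ and $P_1$ be the distributions of $X^n$ given the two parts. For each pair $(a,b)$, fix $q,q'$ with $W(a,q)=W(b,q')=\nu$.

Jammer 0 maintains a simulated input $X'$. At time $i$ it computes

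$$a=P_0(\cdot|X^{i-1}),\qquad b=P_1(\cdot|X'^{\,i-1}),$$

with an arbitrary choice if a conditional distribution is undefined. It draws $S_i$ from $q$. After seeing $Y_i=y$, it sets $X_i'=x'$ with probability $b(x')W(x',q')(y)/\nu(y)$.

If the message is in part 0, the conditional distribution of $(X_i,X_i',Y_i)$ given the past triples is

$$\frac{a(x)\,W(x,q)(y)\ \ b(x')\,W(x',q')(y)}{\nu(y)}.$$

Jammer 1 reverses the roles. It treats the real input as $X'$, simulates $X$, and draws the state from $q'$. If the message is in part 1, it produces the same conditional distribution.

So $Y^n$ has the same distribution in the two situations. In one of them, the decoded message lies in the wrong part with probability at least $1/2$. The average error, and hence the maximal error, is at least $1/6$.

### B. Deterministic Encoder, Any $d$

Suppose the channel is not separable by letters. For each unordered pair of letters, not necessarily distinct, fix $\nu_{x,x'}\in\mathcal T(x)\cap\mathcal T(x')$.

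Let the code have $E$ distinct codewords, and form the tree of their prefixes. Each leaf passes a token to its parent. Process the internal nodes from the bottom up, as follows.

1. A node that receives two or more tokens becomes a *fork*. It pairs two of them, discards the rest, and passes nothing.
2. A node that receives one token discards it if some descendant at most $d-1$ levels below is a fork. Otherwise it passes the token upward.

Each fork consumes at most $|\mathcal X|$ tokens and causes at most $d-1$ further discards. At most one token leaves the root. Hence there are at least $(E-1)/(|\mathcal X|+d-1)$ pairs.

At time $i>d$ the jammer looks at the node $X^{i-d}$. Suppose this node passed the token of a codeword $x^n$ that was later paired with $x'^n$. The jammer then draws $S_i$ from a $q$ with $W(x_i,q)=\nu_{x_i,x_i'}$. In all other cases it draws $S_i$ uniformly. Given the codeword, the outputs are independent.

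Consider a pair $x^n,x'^n$ formed at a fork of depth $j$, and compare their output distributions at time $i$.

1. For $i\le j$, the inputs and the state distributions agree, so the output distributions agree.
2. For $j<i\le j+d$, the state is uniform, because the fork and its $d-1$ nearest ancestors pass no token. Both output distributions are then pointwise at least $\nu_{x_i,x_i'}/|\mathcal S|$.
3. For $i>j+d$, the observed node passed the token of the transmitted codeword. Both output distributions equal $\nu_{x_i,x_i'}$.

The two distributions of $Y^n$ therefore have common mass at least $|\mathcal S|^{-d}$.

The success probabilities of all messages that share a codeword sum to at most one. For the two codewords of a pair, they sum to at most $2-|\mathcal S|^{-d}$. Put $\kappa=|\mathcal S|^{-d}/(|\mathcal X|+d-1)$. The sum of all success probabilities is at most

$$E-(E-1)\kappa\le|\mathcal M|-(|\mathcal M|-1)\kappa.$$

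So the average error is at least $\kappa/2$, for every block length.

## APPENDIX C: DETERMINATION OF $F_{\rm det}$ FOR THE OVERWRITING CHANNEL

Take $U=X$ uniform. The input is received incorrectly with probability at most $\varepsilon$, so $F_{\rm det}(0)\ge A$. A constant $U$ gives $F_{\rm det}(1)\ge A+\Delta$. Concavity gives the lower bound in (13).

For the upper bound, let $t=\Pr\{X=1|U=u\}$, and let the jammer choose $S=1$ with probability $1-t$. Then

$$H(Y|X,U=u)=k(t)+k(1-t),\qquad k(t)=t\,h(\varepsilon t).$$

We will show that

$$\Phi(t):=k(t)+k(1-t)+\Delta h(t)-h(\varepsilon)\ge0.$$

Averaging over $u$ then gives $I(U,X;Y)\le A+\Delta H(X|U)$, which proves (13).

With $w=1-\varepsilon t$, direct differentiation gives

$$(\ln2)\,k^{(4)}(t)=\frac{2\varepsilon}{t^2}-\frac{4\varepsilon^3}{w^2}-\frac{2t\varepsilon^4}{w^3}\le\frac{2\varepsilon}{t^2}.$$

Writing $\bar t=1-t$, we obtain

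$$(\ln2)\,\Phi^{(4)}(t)\le2\varepsilon\,(t^{-2}+\bar t^{-2})-2\Delta\,(t^{-3}+\bar t^{-3}).$$

By Chebyshev's sum inequality,

$$t^{-3}+\bar t^{-3}\ge\tfrac12(t^{-1}+\bar t^{-1})(t^{-2}+\bar t^{-2})\ge2(t^{-2}+\bar t^{-2}).$$

Also $\Delta\ge\frac\varepsilon2\log\frac{1-\varepsilon}\varepsilon\ge\frac\varepsilon2$, since $\varepsilon\le1/3$. Hence $\Phi^{(4)}\le0$ on $(0,1)$.

The function $\Phi$ vanishes at $0$, $1/2$ and $1$, and $\Phi'(1/2)=0$ by symmetry. By the Hermite remainder formula, for each $t$ there is $\zeta\in(0,1)$ with

$$\Phi(t)=\frac{\Phi^{(4)}(\zeta)}{24}\,t\,(t-1)\,\big(t-\tfrac12\big)^2\ge0.$$

## REFERENCES

[1] U. Basher, A. Shirazi, and H. Permuter, "Capacity region of finite state multiple-access channel with delayed state information at the transmitters," arXiv:1101.2389, 2011.

[2] D. Blackwell, L. Breiman, and A. J. Thomasian, "The capacities of certain channel classes under random coding," *Ann. Math. Statist.*, vol. 31, 1960.

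[3] J. Kiefer and J. Wolfowitz, "Channels with arbitrarily varying channel probability functions," *Inf. Control*, vol. 5, 1962.

[4] R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrsch. Verw. Gebiete*, vol. 44, 1978.

[5] I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: Positivity, constraints," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[6] R. Ahlswede, "A note on the existence of the weak capacity for channels with arbitrarily varying channel probability functions and its relation to Shannon's zero error capacity," *Ann. Math. Statist.*, vol. 41, 1970.

[7] M. Langberg, "Private codes or succinct random codes that are (almost) perfect," in *Proc. IEEE FOCS*, 2004.

[8] A. D. Sarwate and M. Gastpar, "Rateless codes for AVC models," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[9] B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate, "Upper bounds on the capacity of binary channels with causal adversaries," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

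[10] Z. Chen, S. Jaggi, and M. Langberg, "A characterization of the capacity of online (causal) binary channels," in *Proc. ACM STOC*, 2015; arXiv:1412.6376.

[11] Y. Zhang, S. Jaggi, M. Langberg, and A. D. Sarwate, "The capacity of causal adversarial channels," arXiv:2205.06708, 2022.

[12] M. Bakshi, V. M. Prabhakaran, B. K. Dey, and O. Kosut, "Authentication over arbitrarily varying channels with causal adversaries," arXiv:2608.28939, 2026.

[13] B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate, "Coding against delayed adversaries," in *Proc. IEEE ISIT*, 2010.

[14] B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate, "A bit of delay is sufficient and stochastic encoding is necessary to overcome online adversarial erasures," in *Proc. IEEE ISIT*, 2016; see also arXiv:1602.02384.

[15] B. K. Dey, S. Jaggi, M. Langberg, A. D. Sarwate, and Y. Zhang, "Codes for adversaries: Between worst-case and average-case jamming," *Found. Trends Commun. Inf. Theory*, vol. 21, 2024.

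[16] A. Neyman and D. Okada, "Repeated games with bounded entropy," *Games Econ. Behav.*, vol. 30, 2000.

[17] O. Gossner and N. Vieille, "How to play with a biased coin?" *Games Econ. Behav.*, vol. 41, 2002.

[18] P. Cuff, "Soft covering with high probability," in *Proc. IEEE ISIT*, 2016.

[19] F. M. J. Willems and E. C. van der Meulen, "The discrete memoryless multiple-access channel with cribbing encoders," *IEEE Trans. Inf. Theory*, vol. 31, 1985.
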